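\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\ssm}{s_{\mathrm{M}}}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\cE}{\mathcal E}
\newcommand{\sa}{\mathsf a}
\newcommand{\sz}{\mathsf z}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\lk}{lk}

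\begin{document}

\title[Knots and Verlinde numbers from CSM classes]{Knots and Verlinde numbers from Chern--Schwartz--MacPherson classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar conjectured that the Chern--Schwartz--MacPherson (CSM) classes of Richardson cells are Schubert positive. For a positroid cell, the top component of this class is the fundamental class, which is related to Gromov--Witten invariants of genus zero. We determine the lowest component, for every positroid cell. Its quasisymmetric coefficients are extremal HOMFLY coefficients of grid knots. The same numbers are Euler characteristics of torus quotients of the cell, and this gives a duality which exchanges the cell with the stability condition. We then prove a Cauchy identity: the generating function of the lowest components is the Verlinde kernel of genus one. As a consequence, Kumar's inequalities hold in the lowest dimension, for all partitions and all Grassmannians, after summing the cells in a descent class. The conjecture for individual cells remains open.
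\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper we calculate the lowest component of the Chern--Schwartz--MacPherson (CSM) class of a positroid cell, and we relate it to knots and to quantum cohomology. We begin with the positivity problem which motivates the calculation.

Let $X(w)^\circ$ and $Y(v)^\circ$ be opposite Schubert cells in a flag manifold $G/B$. Mihalcea, Naruse and Su \cite{MNS} explained Nakada's colored hook formula as a formula for an equivariant multiplicity of the CSM class of a Richardson variety. This is a local invariant. The main open question about the global class is a conjecture of Kumar \cite{Ku}, see also \cite[\S 9]{FGX}:
\begin{equation}\label{E:kumar}
\csm(X(w)^\circ\cap Y(v)^\circ)\ \text{ is a nonnegative combination of Schubert classes.}
\end{equation}
It strengthens the sign rule for the structure constants of Segre--MacPherson classes, proved in \cite{SSW}. It has been checked by computer in small rank, and the Pieri rules of Fan, Guo and Xiong \cite{FGX} prove it for the coefficients indexed by hooks. The related nonnegativity conjecture of Fomin and Kirillov was recently disproved \cite{FKc}.

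The coefficients in \eqref{E:kumar} indexed by Grassmannian permutations are those of the CSM classes of the positroid cells $\Pi_f^\circ\subset\Gr(k,n)$, where $f$ is a bounded affine permutation \cite{KLS,FGSX}. The top component of $\csm(\Pi_f^\circ)$ is the class of the positroid variety. Among these classes are Postnikov's toric Schur polynomials, whose coefficients are the Gromov--Witten invariants of genus zero \cite{Po,KLS}. We study the opposite end. If $f$ has $\gamma$ cycles modulo $n$, then $\csm(\Pi_f^\circ)$ vanishes in dimensions below $n-\gamma$, and its component of dimension $n-\gamma$ factors over the cycles (Proposition~\ref{prop:product}). It is therefore enough to consider $n$-cycles.

For $n\ge 2$, let $\cE_{k,n}$ be the set of permutations $\sigma=\sigma_1\cdots\sigma_{n-1}$ of $\{1,\ldots,n-1\}$ with $k-1$ descents. The cycle $0\mapsto\sigma_1\mapsto\cdots\mapsto\sigma_{n-1}\mapsto 0$ of $\Z/n$ indexes a positroid cell $\Pi_\sigma^\circ\subset \Gr(k,n)$, and all cells indexed by $n$-cycles arise this way. If $S$ is the tautological subbundle, we record the lowest component by the symmetric function
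\[
\Phi_\sigma(\bx)=\sum_{\lambda\vdash n-1}d_\lambda(\sigma)\,s_\lambda(\bx),\qquad d_\lambda(\sigma)=\int_{\Gr(k,n)}\csm(\Pi_\sigma^\circ)\cdot s_\lambda(S^*).
\]

Two permutations $\sigma,\tau\in\cE_{k,n}$ determine a closed staircase on the torus $(\R/n\Z)^2$. It visits the points $(0,0),(\sigma_1,\tau_1),\ldots,(\sigma_{n-1},\tau_{n-1})$ in this order, each time moving first right and then up. This is a toroidal grid diagram of a knot $K$. Let $\cro$ be its number of double points on the torus, let $P_K(\sa,\sz)$ be the HOMFLY polynomial, and set
\[
\kappa(\sigma,\tau)=\text{the coefficient of }\sa^{\cro-k^2+1}\text{ in }P_K(\sa,0).
\]
See \S\ref{sec:knots} for the conventions. Finally, let $F_\tau(\bx)$ be the sum of the monomials $x_{a_1}\cdots x_{a_{n-1}}$ over all words $a_1\cdots a_{n-1}$ with standardization $\tau$. This is the fundamental quasisymmetric function of the inverse descent set $D(\tau)=\{i: i+1\text{ precedes } i\text{ in }\tau\}$.

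\begin{theorem}\label{thm:knot}
For every $\sigma\in\cE_{k,n}$,
\[
\Phi_\sigma(\bx)=\sum_{\tau\in\cE_{k,n}}\kappa(\sigma,\tau)\,F_\tau(\bx).
\]
\end{theorem}

Our main result evaluates the generating function of all the classes $\Phi_\sigma$. For partitions $\lambda,\nu$ of $n-1$, define the \emph{Verlinde number}
\[
V_{\lambda\nu}=\sum_I s_\lambda(I)\,\overline{s_\nu(I)},
\]
where $I$ runs over the $k$-element sets of solutions of $\zeta^n=(-1)^{k-1}$. This is the Vafa--Intriligator sum of genus one with two insertions. It vanishes unless $\lambda$ and $\nu$ fit in the $k\times(n-k)$ rectangle, and then
\begin{equation}\label{E:glue}
V_{\lambda\nu}=\sum_{\alpha,\beta}N_{\lambda\alpha}^\beta N_{\nu\alpha}^\beta ,
\end{equation}
where the $N_{\lambda\alpha}^\beta\ge 0$ are the Schubert structure constants of the quantum cohomology ring of $\Gr(k,n)$ at $q=1$ (Lemma~\ref{lem:verlinde}).

\begin{theorem}\label{thm:cauchy}
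For all $0<k<n$,
\[
\sum_{\sigma\in\cE_{k,n}}\Phi_\sigma(\bx)\,F_\sigma(\by)=\frac1n\sum_{\lambda,\nu\vdash n-1}V_{\lambda\nu}\,s_\lambda(\bx)\,s_\nu(\by).
\]
\end{theorem}

It is not evident that the left hand side is even symmetric in $\by$. Taking coefficients proves a form of \eqref{E:kumar} in which neither the partition nor the Grassmannian is restricted.

\begin{corol}\label{cor:positive}
For every $D\subset\{1,\ldots,n-2\}$ and every $\lambda\vdash n-1$,
\[
\sum_{\sigma\in\cE_{k,n},\ D(\sigma)=D}d_\lambda(\sigma)=\frac1n\sum_Q V_{\lambda,\mathrm{shape}(Q)}\ \ge\ 0,
\]
where $Q$ runs over the standard Young tableaux with $n-1$ boxes and descent set $D$. Thus the CSM class of the union of these cells is Schubert positive in dimension $n-1$.
\end{corol}

The numbers $\kappa(\sigma,\tau)$ also have a geometric meaning. Let $T$ be the diagonal torus. Call a vector $\mu\in(0,1)^{\Z/n}$ with sum $k$ \emph{generic} if no proper nonempty set of its coordinates has an integer sum. Let $\Pi_\sigma^\circ(\mu)\subset\Pi_\sigma^\circ$ be the $\mu$-stable locus, consisting of the points whose matroid polytope contains $\mu$. Choose a Richardson cell $X(w)^\circ\cap Y(v)^\circ$ which projects isomorphically onto $\Pi_\sigma^\circ$. By a \emph{shortest path} we mean a chain $w=x_0>x_1>\cdots>x_{n-1}=v$ in $S_n$ in which each step is a right multiplication by a transposition $s_{ab}$ with $a\le k<b$. Its \emph{simplex} is the convex hull of the indicator vectors of the sets $x_i(\{1,\ldots,k\})$.

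\begin{theorem}\label{thm:stable}
Let $\mu$ be generic, and let $\tau\in\cE_{k,n}$ be the relative order of the fractional parts of $\mu_{\sigma_1}+\cdots+\mu_{\sigma_j}$, for $1\le j\le n-1$. The following numbers are equal:
\begin{enumerate}
\item[(a)] the HOMFLY coefficient $\kappa(\sigma,\tau)$;
\item[(b)] the Euler characteristic of $\Pi_\sigma^\circ(\mu)/T$;
\item[(c)] the number of shortest paths whose simplex contains $\mu$.
\end{enumerate}
Furthermore $\kappa(\sigma,\tau)=\kappa(\tau,\sigma^+)$, where $\sigma^+=(\sigma_2-\sigma_1,\ldots,\sigma_{n-1}-\sigma_1,-\sigma_1)$ modulo $n$.
\end{theorem}

The last equality exchanges the cell with the stability condition. It is immediate from (a), but it is not visible in (b) or (c).

The closest earlier results are the following. Galashin and Lam \cite{GL} expressed the point count of a whole positroid cell by the top HOMFLY coefficient of one link. In Theorems~\ref{thm:knot} and~\ref{thm:stable}, a cell has a knot for each alcove of the hypersimplex \cite{LP}, and together these knots determine a homology class. Hamre, Schr\"oter, Vecchi and Verkama \cite{HSVV} showed that the class of the torus orbit closure of a snake matroid is a ribbon Schur function. Such an orbit is a cell $\Pi_\sigma^\circ$, and Theorem~\ref{thm:knot} may be viewed as an extension of their formula to cells of any dimension. Fan, Guo, Su and Xiong \cite{FGSX} gave a pipe dream formula for the Segre--MacPherson classes of positroid cells.

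All the proofs start from the Chevalley formula, in the spirit of the recursions in \cite{MNS}. In the lowest dimension it becomes a quadratic recursion which cuts a cycle in two (\S\ref{sec:recursion}). We identify this recursion with the HOMFLY skein relation in \S\ref{sec:knots} and \S\ref{sec:formulae}. In \S\ref{sec:cauchy} we sum it over all cycles, and we solve the resulting equation by a Wiener--Hopf argument of the kind which underlies Spitzer's identity \cite{Sp}. The reader may wish to look first at the examples in \S\ref{sec:examples}.

We do not prove Kumar's conjecture. Corollary~\ref{cor:positive} concerns sums of cells, and only the lowest dimension. For an individual cell, our results show that $\Phi_\sigma$ is a nonnegative combination of the functions $F_\tau$, which is weaker than Schur positivity.

\section{Preliminaries}\label{sec:prelim}
Let $G=\mathrm{GL}_n(\C)$, with its standard opposite Borel subgroups $B,B^-$ and diagonal torus $T$. Let $\varepsilon_1,\ldots,\varepsilon_n$ be the weights of $\C^n$, and set $t_i=-\varepsilon_i\in H_T^2(pt)$, with the index read modulo $n$. The symbol $[\,\cdot\,]$ applied to an inequality is $1$ if it holds and $0$ otherwise.

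\subsection{The Chevalley formula}
Set $X(w)^\circ=BwB/B$ and $Y(v)^\circ=B^-vB/B$. From now on $\csm$ and $\ssm$ denote the $T$-equivariant CSM and Segre--MacPherson classes \cite{Oh}. By the transversality formula \cite{Sch,AMSS},
\[
c(v,w):=\csm(X(w)^\circ\cap Y(v)^\circ)=\csm(X(w)^\circ)\cdot\ssm(Y(v)^\circ),
\]
and $\int_{G/B}c(v,w)=\delta_{v,w}$. Let $\xi_a$ be the first Chern class of the homogeneous line bundle of weight $-\varepsilon_a$, so that $\xi_1,\ldots,\xi_k$ are the Chern roots of $S^*$. In this notation the Chevalley formulae of \cite{AMSS}, as stated in \cite[\S 4.2]{MNS}, read
\begin{align}
(\xi_a-t_{w(a)})\,\csm(X(w)^\circ)&=\sum_{b\ne a}\bigl([w(b)<w(a)]-[b<a]\bigr)\csm(X(ws_{ab})^\circ),\label{E:chevX}\\
(\xi_a-t_{v(a)})\,\ssm(Y(v)^\circ)&=\sum_{b\ne a}\bigl([v(b)>v(a)]-[b<a]\bigr)\ssm(Y(vs_{ab})^\circ).\label{E:chevY}
\end{align}

\subsection{Positroid cells}
An affine permutation is a bijection $f:\Z\to\Z$ with $f(i+n)=f(i)+n$. Its \emph{rank} is $\frac1n\sum_{i=1}^n(f(i)-i)$, and it is \emph{bounded} if $i\le f(i)\le i+n$ for all $i$. The bounded affine permutations of rank $k$ index the positroid cells $\Pi_f^\circ$, which stratify $\Gr(k,n)$ \cite{KLS}. If $z_1,\ldots,z_n$ are the coordinate functions restricted to a point of $\Pi_f^\circ$, extended periodically, then $f(i)$ is the least $j\ge i$ such that $z_i$ lies in the span of $z_{i+1},\ldots,z_j$. The codimension of $\Pi_f^\circ$ is the length of $f$, and a cyclic shift of the coordinates conjugates $f$ by a translation.

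We set $c_f=\csm(\Pi_f^\circ)$ if $f$ is bounded, and $c_f=0$ otherwise. For $v,w\in S_n$ define $f_{v,w}$ by
\[
f_{v,w}(w(a))=v(a)+n\,[a\le k]\qquad(1\le a\le n).
\]
Every bounded $f$ of rank $k$ has this form. If $\pi:G/B\to\Gr(k,n)$ is the projection, then
\begin{equation}\label{E:push}
\pi_*c(v,w)=c_{f_{v,w}}\qquad\text{for all } v,w\in S_n.
\end{equation}
Indeed, by \cite[\S 3]{FGSX} neither side changes when $v$ and $w$ are multiplied on the right by the same element of $S_k\times S_{n-k}$. We may therefore assume that $w$ is a minimal coset representative. In that case $f_{v,w}$ is bounded if and only if $v\le w$, and then $\pi$ maps the Richardson cell isomorphically onto the positroid cell \cite{KLS}.

\subsection{The HOMFLY polynomial}
We normalize $P(\sa,\sz)$ by $P_{\text{unknot}}=1$ and
\begin{equation}\label{E:skein}
\sa^{-1}P_{L_+}-\sa P_{L_-}=\sz P_{L_0}.
\end{equation}
We use two standard facts.
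\begin{enumerate}
\item[(H1)] If $K$ is the closure of a braid with $b$ strands and writhe $e$, then no power of $\sa$ below $e-b+1$ occurs in $P_K$ \cite{Mo,FW}.
\item[(H2)] For a knot, $P_K$ has no negative powers of $\sz$. For a link $L$ with two components $K_1,K_2$, of linking number $\lk$, we have \cite{LM}
\[
(\sz P_L)|_{\sz=0}=(\sa^{-1}-\sa)\,\sa^{2\lk}P_{K_1}(\sa,0)P_{K_2}(\sa,0).
\]
\end{enumerate}

\section{A recursion for the lowest component}\label{sec:recursion}
For $i\not\equiv j \pmod n$, let $s_{ij}$ be the affine permutation which exchanges $i+rn$ and $j+rn$ for all $r\in\Z$.

\begin{lemma}\label{lem:rec}
For every bounded affine permutation $f$ and every $i\in\Z$,
\begin{equation}\label{E:recf}
(t_i-t_{f(i)})\,c_f=\sum_{j\not\equiv i}\bigl([f(j)>f(i)]-[j<i]\bigr)\,c_{fs_{ij}}.
\end{equation}
Every cell which occurs on the right has smaller dimension than $\Pi_f^\circ$.
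\end{lemma}

\begin{proof}
We may assume that $f=f_{v,w}$ and $i=w(a)$. Calculating $\xi_a\,c(v,w)$ by \eqref{E:chevX} and by \eqref{E:chevY} gives
\begin{align*}
(t_{w(a)}-t_{v(a)})\,c(v,w)={}&\sum_{b\neq a}\bigl([v(b)>v(a)]-[b<a]\bigr)c(vs_{ab},w)\\
&-\sum_{b\ne a}\bigl([w(b)<w(a)]-[b<a]\bigr)c(v,ws_{ab}).
\end{align*}
Apply \eqref{E:push}, and compare the two terms indexed by $b$ with the terms $j=w(b)+rn$ in \eqref{E:recf}. A bounded affine permutation maps $\{1,\ldots,n\}$ into $\{1,\ldots,2n\}$. Hence $fs_{ij}$ can be bounded only for $r=0$ or for $r=r_0:=[a\le k]-[b\le k]$. These two values give $f_{v,ws_{ab}}$ and $f_{vs_{ab},w}$, respectively.

If $r_0=0$, the two permutations coincide, and the total coefficient is $[v(b)>v(a)]-[w(b)<w(a)]$, as required. If $r_0\neq0$, then $[b<a]=[f(j)>f(i)]$ for $r=0$, and $[b<a]=[j<i]$ for $r=r_0$. Again the coefficients agree.

A coefficient in \eqref{E:recf} is nonzero only if $f$ preserves the order of $i$ and $j$. In that case $fs_{ij}$ is longer than $f$.
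\end{proof}

Let $\gamma(f)$ be the number of cycles of $f$ modulo $n$, and let $c_f^{(d)}$ be the component of $c_f$ in $H_{2d}^T(\Gr(k,n))$. Fix a power series $g(t)$, and define
\[
\Psi_f=\int_{\Gr(k,n)}c_f^{(n-\gamma(f))}\cdot g(\xi_1)\cdots g(\xi_k).
\]
This is a power series in $t_1,\ldots,t_n$. If $g(t)=u\prod_a(1-x_at)^{-1}$, then the usual Cauchy identity shows that for the affine permutation $f_\sigma$ of the cell $\Pi_\sigma^\circ$,
\begin{equation}\label{E:special}
\Psi_{f_\sigma}|_{t=0}=u^k\,\Phi_\sigma(\bx).
\end{equation}
For a cycle $C$ of $f$, identify the preimage of $C$ in $\Z$ with $\Z$ by an increasing bijection. Then $f$ restricts to a bounded affine permutation $f_C$ of period $|C|$. We regard $\Psi_{f_C}$ as a series in the variables $t_i$, $i\in C$.

\begin{prop}\label{prop:product}
We have $c_f^{(d)}=0$ for $d<n-\gamma(f)$. Furthermore $\Psi_f=\prod_C\Psi_{f_C}$.
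\end{prop}

\begin{proof}
We use induction on $n$, and then on $\dim\Pi_f^\circ$. If all cycles have length one, the cell is a $T$-fixed point, and $\Psi_f$ is the product of the $g(t_i)$ over the residues $i$ with $f(i)=i+n$. Both claims hold in this case.

Otherwise choose $i$ in a cycle $C$ of length at least two. Multiplication by $t_i-t_{f(i)}$ is injective, and it lowers the dimension by one. The permutation $fs_{ij}$ has $\gamma(f)+1$ cycles if $j$ lies in $C$ modulo $n$, and $\gamma(f)-1$ cycles otherwise. Thus the vanishing follows from \eqref{E:recf} by induction, and
\begin{equation}\label{E:recPsi}
(t_i-t_{f(i)})\,\Psi_f=\sum_{j\in C+n\Z,\ j\not\equiv i}\bigl([f(j)>f(i)]-[j<i]\bigr)\,\Psi_{fs_{ij}}.
\end{equation}
If $C$ is the only cycle, there is nothing more to prove. If not, by induction the right hand side of \eqref{E:recPsi} is the corresponding sum for $f_C$, multiplied by $\prod_{C'\neq C}\Psi_{f_{C'}}$. This proves the product formula.
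\end{proof}

We now list the elements of a cycle in the order in which they are visited.

\begin{defin}\label{def:adm}
A sequence $\bp=(p_1,\ldots,p_n)$ of real numbers, distinct modulo $\Z$, is \emph{$k$-admissible} if, after setting $p_{n+1}=p_1+k$, we have $0\le p_{j+1}-p_j\le1$ for $1\le j\le n$.
\end{defin}

For $n=1$ this means that $k\in\{0,1\}$, and for $n\geq 2$ all the inequalities are strict. If $\bp$ is $k$-admissible, identify the set $\{p_1,\ldots,p_n\}+\Z$ with $\Z$ by an increasing bijection. The map $p_j+r\mapsto p_{j+1}+r$ becomes a bounded affine permutation $f$ of rank $k$ with one cycle. We write $\Psi_k(\bp)=\Psi_f$, where from now on $t_j$ denotes the variable attached to $p_j$. If $\bp$ is not $k$-admissible, we set $\Psi_k(\bp)=0$. In particular
\[
\Psi_0(p_1)=1,\qquad\Psi_1(p_1)=g(t_1).
\]

\begin{prop}\label{prop:cut}
Let $n\ge2$, and let $p_1<\cdots<p_n$ be distinct modulo $\Z$. For every $k$,
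\begin{equation}\label{E:cut}
(t_n-t_1)\,\Psi_k(\bp)=\sum_{j=1}^{n-1}\sum_{r\in\Z}\epsilon_{j,r}\,\Psi_r(p_1,\ldots,p_j)\,\Psi_{k-r}(p_{j+1},\ldots,p_n),
\end{equation}
where $\epsilon_{j,r}=[p_{j+1}-p_1>r]-[p_n-p_j>k-r]$.
\end{prop}

\begin{proof}
Set $p_0=p_n-k$. If $\bp$ is $k$-admissible, apply \eqref{E:recPsi} at the point $p_0$. Transposing $p_0$ and $p_j-r$ gives the permutation with $p_j\mapsto p_1+r$ and $p_n\mapsto p_{j+1}+k-r$, and its coefficient is $\epsilon_{j,r}$. So \eqref{E:cut} follows from Proposition~\ref{prop:product}.

In general, suppose that $\epsilon_{j,r}\ne0$ and that both subsequences are admissible, of ranks $r$ and $k-r$. The conditions on their closing steps give
\begin{equation}\label{E:interlace}
\begin{aligned}
&p_0<p_j-r\le p_1<p_{j+1}-r\le p_0+1&&\text{if }\epsilon_{j,r}=1,\\
&p_j-r<p_0\le p_{j+1}-r<p_1\le p_j-r+1&&\text{if }\epsilon_{j,r}=-1.
\end{aligned}
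\end{equation}
In both cases $\bp$ is $k$-admissible. Thus both sides of \eqref{E:cut} vanish when it is not.
\end{proof}

We will sum over sequences indexed by words. Fix $m\geq1$. For integers $a_1\le\cdots\le a_n$, let $\langle\ba\rangle$ be the sequence with entries $(a_j-1)/m+j\delta$, where $\delta>0$ is small. For $n\ge2$, consider the sequences $\ba$ with $a_1=1$ for which $\langle\ba\rangle$ is admissible of some rank. Reducing $a_2,\ldots,a_n$ modulo $m$ gives a bijection between these sequences and the words of length $n-1$ in the letters $1,\ldots,m$. If the word has standardization $\sigma$, then $\langle\ba\rangle$ defines the affine permutation $f_\sigma$.

\section{Staircases and their knots}\label{sec:knots}

\subsection{Definition}
A \emph{staircase} $\Gamma$ is a closed oriented curve on the torus $(\R/\Z)^2$ which consists of $n\geq2$ vertical edges directed up, alternating with $n$ horizontal edges directed to the right. We require that all edges have length less than $1$, and that no two lie on the same horizontal or vertical circle. The \emph{type} $(k,l)$ of $\Gamma$ records the total horizontal and vertical lengths. Let $\cro(\Gamma)$ be the number of double points, and set
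\[
\tb(\Gamma)=\cro(\Gamma)-kl.
\]

Cut the torus along a vertical and a horizontal circle which avoid the corners. Replace each edge that has been cut by the complementary arc of its circle, and let horizontal segments pass over vertical ones. The result is a grid diagram of a knot $K(\Gamma)$. We recall some standard properties of grid diagrams \cite{Cr,NT}. The knot does not depend on the cuts. If only one of the two cuts is made, with the corresponding replacements, we obtain a closed braid diagram of the same knot in an annulus. The knot is unchanged if two horizontal edges at adjacent heights are exchanged, provided that their endpoints do not alternate on the circle. It is also unchanged if two horizontal edges at adjacent heights, joined by a vertical edge, are merged into one. Define
\[
\kappa(\Gamma)=\text{the coefficient of }\sa^{\tb(\Gamma)+1}\text{ in }P_{K(\Gamma)}(\sa,0).
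\]

\begin{lemma}\label{lem:bound}
Let $\Gamma$ have type $(k,l)$.
\begin{enumerate}
\item[(a)] Reflection in the diagonal preserves $K(\Gamma)$, $\tb(\Gamma)$ and $\kappa(\Gamma)$.
\item[(b)] The closed braid obtained by cutting along a vertical circle has $l$ strands and writhe $\tb(\Gamma)+k$. The same holds for a union of staircases.
\item[(c)] No power of $\sa$ below $\tb(\Gamma)+1+|k-l|$ occurs in $P_{K(\Gamma)}$. In particular $\kappa(\Gamma)=0$ if $k\ne l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by rotating the grid diagram in space through a half turn about the diagonal.

For (b), a rightward segment passing over an upward one is a positive crossing. The cut meets $k$ horizontal edges, and the circle of each of them crosses the interiors of $l-1$ vertical edges. If such an edge has $c$ crossings, its replacement has $l-1-c$ negative crossings. So the writhe is $\cro(\Gamma)-k(l-1)$.

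By (b) and (H1), the powers of $\sa$ are at least $\tb(\Gamma)+1+k-l$. Together with (a) this gives (c).
\end{proof}

\begin{remark}
The notation $\tb$ refers to the Thurston--Bennequin number of the Legendrian knot of a grid diagram \cite{NT}. Rutherford \cite{Ru} interpreted the extremal HOMFLY coefficients of a Legendrian knot by normal rulings. We will not use this.
\end{remark}

\subsection{Wall crossing}
Let $n\geq2$, and let $\bp$ and $\bq$ be $k$-admissible. Set $q_0=q_n-k$. These sequences define a staircase $\Gamma$ of type $(k,k)$. Its $j$-th vertical edge goes from $(p_j,q_{j-1})$ to $(p_j,q_j)$, and has length $\mu_j=q_j-q_{j-1}$. Its $j$-th horizontal edge $H_j$ goes from $(p_j,q_j)$ to $(p_{j+1},q_j)$. We set $\kappa_k(\bp,\bq)=\kappa(\Gamma)$. For $n=1$ and $k\in\{0,1\}$ we set $\kappa_k=1$. If $\bp$ or $\bq$ is not $k$-admissible, we set $\kappa_k(\bp,\bq)=0$. The number $\kappa(\sigma,\tau)$ from the introduction is the case where $n\bp\equiv(0,\sigma_1,\ldots,\sigma_{n-1})$ and $n\bq\equiv(0,\tau_1,\ldots,\tau_{n-1})$ modulo $n$.

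\begin{prop}\label{prop:wall}
Let $n\ge2$, let $\bp$ be $k$-admissible, and fix $q_1<\cdots<q_{n-1}$, distinct modulo $\Z$. As a function of $q_n$, the number $\kappa_k(\bp,\bq)$ is locally constant away from the points $q_j+k-r$, where $1\le j<n$ and $r\in\Z$. When $q_n$ increases through such a point, it changes by
\begin{equation}\label{E:jump}
-\epsilon_{j,r}\,\kappa_r(\bp',\bq')\,\kappa_{k-r}(\bp'',\bq'').
\end{equation}
Here $\bp'=(p_1,\ldots,p_j)$, $\bq'=(q_1,\ldots,q_j)$, $\bp''=(p_{j+1},\ldots,p_n)$, and $\bq''=(q_{j+1},\ldots,q_{n-1},q_j+k-r)$.
\end{prop}

\begin{proof}
Local constancy is clear. If $n=2$, then $k=1$, the knot is trivial and $\tb=-1$. So $\kappa_1$ is the indicator function of the interval $(q_1,q_1+1)$, which agrees with $\epsilon_{1,1}=-1$ and $\epsilon_{1,0}=1$. Let $n\ge3$. If some $\mu_i$ lies outside $[0,1]$ at $q_n=q_j+k-r$, then $\kappa_k$ vanishes near this point, and so does one of the factors in \eqref{E:jump}. We assume that this is not so, and we distinguish two cases.

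\emph{Case 1: $1<j<n-1$.} The edge $H_n$ moves up past $H_j$. For a horizontal edge $H$, write $p\in H$ if $p$ lies in its projection to the horizontal circle. The only double points affected by the move are those between $H_n$ or $H_j$ and the four vertical edges attached to them. Their number is
\[
[p_1\in H_j]+[p_j\in H_n]\ \text{ before the move,}\qquad[p_n\in H_j]+[p_{j+1}\in H_n]\ \text{ after it.}
\]
Suppose first that the endpoints of $H_j$ and $H_n$ do not alternate. Then $\cro$ and the knot are unchanged. The expression \eqref{E:jump} also vanishes, since \eqref{E:interlace} would force the endpoints to alternate.

Suppose now that they alternate. Then one of the two chains \eqref{E:interlace} holds with $r$ replaced by a unique integer $r'$. Of the two staircases, one has two more double points than the other. Call it $\Gamma_+$, and call the other one $\Gamma_-$. By the count above, $\Gamma_+$ comes before the move if $\epsilon_{j,r'}=1$, and after it if $\epsilon_{j,r'}=-1$.

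Cut along a vertical circle which misses $H_j$ and $H_n$, and consider a thin horizontal strip around these edges. In $\Gamma_+$, the two strands containing them form a clasp with two positive crossings, and the other strands in the strip pass under both. Switching one crossing of the clasp gives $K(\Gamma_-)$. Smoothing it gives the link of a union $\Gamma_1\cup\Gamma_2$ of two staircases, with $\cro(\Gamma_+)-1$ double points in total. Here $\Gamma_1$ has the vertical edges $1,\ldots,j$ and type $(r',r)$, while $\Gamma_2$ has the remaining ones and type $(k-r',k-r)$. Twice the linking number is the writhe of the union minus the writhes of the components. So Lemma~\ref{lem:bound}(b) gives
\[
\tb(\Gamma_+)-1=\tb(\Gamma_1)+\tb(\Gamma_2)+2\lk.
\]
By \eqref{E:skein} and (H2), at $\sz=0$ we have
\[
P_{K(\Gamma_+)}=\sa^2P_{K(\Gamma_-)}+(1-\sa^2)\,\sa^{2\lk}P_{K(\Gamma_1)}P_{K(\Gamma_2)}.
\]
Take the coefficient of $\sa^{\tb(\Gamma_+)+1}$. By Lemma~\ref{lem:bound}(c) we obtain
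\[
\kappa(\Gamma_+)=\kappa(\Gamma_-)+\kappa(\Gamma_1)\kappa(\Gamma_2).
\]
If $r'=r$, this is the assertion. If $r'\ne r$, then $\kappa(\Gamma_1)=0$ by the same lemma, and \eqref{E:jump} vanishes by the uniqueness of $r'$.

\emph{Case 2: $j=1$ or $j=n-1$.} Now $\mu_1=r$, respectively $\mu_n=k-r$, equals some $e\in\{0,1\}$. The sequence $\bq$ is admissible on one side of the wall only. We have $\epsilon_{1,1}=\epsilon_{n-1,k}=-1$, and at these walls it becomes admissible. We have $\epsilon_{1,0}=\epsilon_{n-1,k-1}=1$, and at these walls it ceases to be admissible.

On the admissible side, $\Gamma$ has a vertical edge of length close to $e$. Delete it, and merge the two adjacent horizontal edges. Set $e'=1$ if their total length exceeds $1$, in which case we shorten the merged edge by $1$, and set $e'=0$ otherwise. We obtain a staircase $\Gamma'$ of type $(k-e',k-e)$ with the same knot. The product of the two factors $\kappa$ in \eqref{E:jump} is $\kappa(\Gamma')$ if $e=e'$, and $0$ otherwise. By Lemma~\ref{lem:bound}(c), it suffices to show that
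\begin{equation}\label{E:destab}
\tb(\Gamma)=\tb(\Gamma')-|e-e'|.
\end{equation}
We count the double points which are lost. If $e=1$, the deleted vertical edge had $k-1$ of them. If $e'=1$, the deleted horizontal turn crossed the $k-e-1$ other vertical edges which pass through that height. If $e=e'=1$, each of the two merged edges also crossed the vertical edge attached to the far end of the other one. Hence $\cro(\Gamma)-\cro(\Gamma')$ equals $0$, $k-1$, $k-1$, $2k-1$ for $(e,e')=(0,0),(1,0),(0,1),(1,1)$. This proves \eqref{E:destab}.
\end{proof}

\section{The knot formulae}\label{sec:formulae}

\subsection{The quasisymmetric expansion}
Let $g(t)=\prod_{a=1}^m(1-x_at)^{-1}$, and set $x_{a+m}=x_a$. We keep one equivariant parameter, in order to run the recursion.

\begin{prop}\label{prop:pointed}
Let $\bp$ be $k$-admissible, and fix $b_1\in\Z$. At $t_1=t$ and $t_2=\cdots=t_n=0$,
\begin{equation}\label{E:pointed}
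\Psi_k(\bp)=\sum_{b_1\le b_2\le\cdots\le b_n}\kappa_k(\bp,\langle\bb\rangle)\,x_{b_2}\cdots x_{b_n}\prod_{a=b_n}^{b_1+km-1}\frac1{1-x_at}.
\end{equation}
\end{prop}

\begin{proof}
For $n=1$ both sides are $g(t)^k$. Let $n\ge2$, and denote the right hand side by $\Sigma$. Fix $b_2,\ldots,b_{n-1}$, and write $\kappa(b)$ and $W(b)$ for the factor $\kappa_k$ and for the last product in \eqref{E:pointed}, at $b_n=b$. Since $tx_bW(b)=W(b)-W(b+1)$,
\[
t\sum_b\kappa(b)\,x_bW(b)=\sum_b\bigl(\kappa(b)-\kappa(b-1)\bigr)W(b).
\]
Set $\bq=\langle\bb\rangle$. When $b_n$ increases from $b-1$ to $b$, the number $q_n$ crosses exactly the walls $(j,r)$ for which $b=b_j+(k-r)m$. At such a wall, $W(b)=\prod_{a=b_j}^{b_1+rm-1}(1-x_at)^{-1}$ by periodicity. Therefore Proposition~\ref{prop:wall} gives
\[
-t\,\Sigma=\sum_{j,r}\epsilon_{j,r}\sum_{b_2,\ldots,b_j}\kappa_r(\bp',\bq')\,x_{b_2}\cdots x_{b_j}\prod_{a=b_j}^{b_1+rm-1}\frac1{1-x_at}\cdot\Sigma'',
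\]
where
\[
\Sigma''=\sum_{b_{j+1},\ldots,b_{n-1}}\kappa_{k-r}(\bp'',\bq'')\,x_{b_{j+1}}\cdots x_{b_{n-1}}.
\]
If we begin with its last vertical edge, the staircase of $(\bp'',\bq'')$ is described by the sequences $(p_n-k+r,p_{j+1},\ldots,p_{n-1})$ and $(q_j,q_{j+1},\ldots,q_{n-1})$. The induction hypothesis at $t=0$ then shows that $\Sigma''=\Psi_{k-r}(\bp'')|_{t=0}$, whatever the value of $b_j$. The remaining sum is $\Psi_r(\bp')$, again by induction. Comparing with \eqref{E:cut}, we obtain $-t\,\Sigma=-t\,\Psi_k(\bp)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knot}]
Set $t=0$ and $b_1=1$ in \eqref{E:pointed}, and use \eqref{E:special}. As noted at the end of \S\ref{sec:recursion}, the sequences $\bb$ which contribute correspond to the words in $1,\ldots,m$ whose standardization $\tau$ lies in $\cE_{k,n}$. The coefficient of such a word is $\kappa(\sigma,\tau)$. Since $m$ is arbitrary, the theorem follows.
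\end{proof}

\subsection{Stable loci and shortest paths}
We now take $g(t)=e^t$. Let $d\mu$ be the Lebesgue measure on the hyperplane $\sum\mu_j=k$, normalized by its integer lattice. For a matroid $M$, let $P_M$ be its base polytope.

\begin{lemma}\label{lem:orbits}
Let $Z\subset\Gr(k,n)$ be a locally closed $T$-stable set, all of whose points have the same connected matroid $M$. Then
\[
\int_{\Gr(k,n)}\csm(Z)^{(n-1)}\cdot e^{\xi_1+\cdots+\xi_k}=\chi(Z/T)\int_{P_M}e^{\langle t,\mu\rangle}d\mu.
\]
\end{lemma}

\begin{proof}
Set $T'=T/\C^*$. Since $M$ is connected, there are $n-1$ ratios of nonvanishing Pl\"ucker coordinates whose weights form a basis of the character lattice of $T'$. They give an equivariant isomorphism $Z\cong A\times T'$, where $A=Z/T$. By additivity we may assume that $A$ is smooth and connected. Let $\bar A$ be a compactification with simple normal crossing boundary.

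The ratios of the nonvanishing Pl\"ucker coordinates are units on $Z$. Hence the base ideal of the rational map $\bar A\times(\mathbb P^1)^{n-1}\dashrightarrow\Gr(k,n)$ is locally generated by monomials in the equations of the boundary. It is resolved by a sequence of blow-ups of boundary strata \cite{Go}, and we obtain an equivariant morphism $\phi:\widetilde Z\to\Gr(k,n)$. Under such blow-ups the logarithmic tangent bundle pulls back, and that of $(\mathbb P^1)^{n-1}$ is equivariantly trivial. By the logarithmic formula for CSM classes \cite{Al,AMSS}, $\csm(Z)$ is the image under $\phi_*$ of the pullback of $c(T_{\bar A}(-\log\partial A))$.

The top Chern class of the last bundle has degree $\chi(A)$. Thus $\csm(Z)^{(n-1)}$ is $\chi(A)$ times the class of the closure of a general orbit in $Z$. This closure is a toric variety with moment polytope $P_M$, and the claim follows from the Duistermaat--Heckman formula.
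\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Index the coordinates in the order $0,\sigma_1,\ldots,\sigma_{n-1}$, and choose a $k$-admissible $\bp$ which defines $f_\sigma$. Each of (a), (b) and (c) is a compactly supported function of $\mu$, locally constant on the generic vectors. It suffices to show that each of them has Laplace transform $\Psi_k(\bp)$.

(a) Set $q_1=0$ and $\mu_j=q_j-q_{j-1}$. The Laplace transform is
\[
L_k(\bp)=\int\kappa_k(\bp,\bq)\,e^{\sum_jt_j\mu_j}\,dq_2\cdots dq_n.
\]
For $n=1$ it equals $e^{kt_1}$. For $n\geq2$, the derivative of the exponent with respect to $q_n$ is $t_n-t_1$. Integrate by parts in $q_n$ and apply Proposition~\ref{prop:wall}. Since $\kappa$ is invariant under vertical translations, the integral over each wall is a product of two integrals of the same kind. So $L_k(\bp)$ satisfies \eqref{E:cut}, and $L_k(\bp)=\Psi_k(\bp)$ by induction.

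(b) The matroid of any point of $\Pi_\sigma^\circ$ is connected, because $i$ and $f_\sigma(i)$ lie in a common circuit. Apply Lemma~\ref{lem:orbits} to the intersections of $\Pi_\sigma^\circ$ with the matroid strata, and add the results.

(c) Set $\xi=\xi_1+\cdots+\xi_k$ and $\ell_x=t_{x(1)}+\cdots+t_{x(k)}$. By \eqref{E:chevX}, the class $(\xi-\ell_x)\csm(X(x)^\circ)$ is the sum of the classes $\csm(X(xs_{ab})^\circ)$ with $a\le k<b$ and $xs_{ab}<x$. Iterating, we obtain
\[
\int_{G/B}c(v,w)\,\xi^N=\sum_{d\geq 0}\ \sum_{w=x_0>\cdots>x_d=v}h_{N-d}(\ell_{x_0},\ldots,\ell_{x_d}),
\]
where the inner sum is over the chains with steps of this kind. For degree reasons, the component of dimension $n-1$ corresponds to $d=n-1$. In such a chain, consecutive vertices of the simplex differ by roots. The corresponding $n-1$ transpositions multiply to an $n$-cycle, so these roots form a basis of the root lattice. Thus the simplex is unimodular, and its Laplace transform is $\sum_Nh_{N-n+1}(\ell_{x_0},\ldots,\ell_{x_{n-1}})/N!$.

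Finally, reflection in the diagonal replaces $(\bp,\bq)$ by $(\bq,(p_2,\ldots,p_n,p_1+k))$. So $\kappa(\sigma,\tau)=\kappa(\tau,\sigma^+)$ by Lemma~\ref{lem:bound}(a).
\end{proof}

\section{A Cauchy identity}\label{sec:cauchy}
In this section $\bx$ and $\by=(y_1,\ldots,y_m)$ are finite alphabets, $y_{a+m}=y_a$, and
\[
g(t)=u\prod_a\frac1{1-x_at},\qquad\tilde g(\eta)=\prod_{a=1}^m\frac1{1-y_a\eta}.
\]
Set $G_1=1+u$, and for $n\ge2$ set
\[
G_n=\sum_ku^k\sum_{\sigma\in\cE_{k,n}}\Phi_\sigma(\bx)F_\sigma(\by).
\]

\subsection{Summing the recursion}
Let $R=\Z[u,\bx,\by^{\pm1}][[t]]$. We work in the ring of $\Z\times\Z$ matrices $A$ over $R$ such that $A_{a+m,b+m}=A_{ab}$, and $A_{ab}=0$ for $a-b$ large. Write $A_+$ for the part of $A$ on and above the diagonal. Define $Z$ by $Z_{ab}=y_b\,[b\ge a]$. Its inverse $\eta$ is bidiagonal, with $\eta_{aa}=y_a^{-1}$ and $\eta_{a,a+1}=-y_a^{-1}$. The standard row vectors satisfy $e_a(1-y_a\eta)=e_{a+1}$. Therefore
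\[
\Omega:=\prod_{a=1}^m(1-y_a\eta)
\]
is the translation matrix $e_a\mapsto e_{a+m}$.

Let $\mathcal V$ be the module of matrices $\Omega^{-1}N(\eta)$, where $N$ is a polynomial over $R$ of degree at most $m$. The outermost nonzero diagonal of $\eta^i$ is the $i$-th one, and its entries are units. Hence the matrix determines $N$, and it is divisible by $t$ only if $N$ is. We identify $A\in\mathcal V$ with the power series $A(\eta)=\tilde g(\eta)N(\eta)$.

\begin{lemma}\label{lem:proj}
For $A\in\mathcal V$ we have $(AZ)_+=(ZA)_+=A(0)Z$, and every row of $A$ has sum $A(0)$.
\end{lemma}

\begin{proof}
The matrix $AZ-A(0)Z$ is $\Omega^{-1}$ times the polynomial $(N(\eta)-N(0)\Omega)/\eta$, which has degree less than $m$. So it is strictly lower triangular. The second claim holds because $\eta$ annihilates the column vector with all entries $1$.
\end{proof}

Define matrices $A_n(t)$ by
\[
A_n(t)_{ab}=\sum_k\ \sum_{a=a_1\le\cdots\le a_n=b+km}y_{a_2}\cdots y_{a_n}\,\Psi_k(\langle\ba\rangle)\big|_{t_1=t,\ t_2=\cdots=t_n=0}.
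\]
Then $A_1(t)=1+g(t)\Omega^{-1}$. By \eqref{E:special} and the bijection at the end of \S\ref{sec:recursion}, the row $a=1$ of $A_n(0)$ has sum $G_n$.

\begin{prop}\label{prop:kernel}
Every $A_n(t)$ belongs to $\mathcal V$. Write $A_n(t,\eta)$ for the corresponding power series, and set $A(t,\eta)=\sum_{n\geq 1}z^nA_n(t,\eta)$ and $G=\sum_{n\geq1}z^nG_n$. Then $A(0,0)=G$, and
\begin{equation}\label{E:kernel}
(G-t\eta)\,A(t,\eta)=A(t,0)\,A(0,\eta)-z\,t\eta\,\bigl(1+g(t)\tilde g(\eta)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $n\ge2$, and apply \eqref{E:cut} to each sequence $\langle\ba\rangle$ in the definition of $A_n(t)_{ab}$. Here we use that \eqref{E:cut} holds for the non-admissible sequences too. In the term $(j,r)$ set $c=a_j-rm$ and $d=a_{j+1}-rm$. Then $\epsilon_{j,r}=[d\ge a]-[b\ge c]$, and the other factors sum to $A_j(t)_{ac}\,Z_{cd}\,A_{n-j}(0)_{db}$. Therefore
\[
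-t\,A_n(t)=\sum_{j=1}^{n-1}\Bigl((A_j(t)Z)_+\,A_{n-j}(0)-A_j(t)\,(ZA_{n-j}(0))_+\Bigr).
\]
By induction and Lemma~\ref{lem:proj}, this becomes
\begin{equation}\label{E:An}
-t\eta\,A_n(t)=\sum_{j=1}^{n-1}\Bigl(A_j(t,0)\,A_{n-j}(0,\eta)-A_j(t,\eta)\,A_{n-j}(0,0)\Bigr).
\end{equation}
The right hand side is an element of $\mathcal V$ which vanishes at $\eta=0$. Hence $tA_n(t)\in\mathcal V$, and so $A_n(t)\in\mathcal V$. By Lemma~\ref{lem:proj}, $A_n(0,0)=G_n$. Multiplying \eqref{E:An} by $z^n$ and summing over $n\ge2$ gives \eqref{E:kernel}.
\end{proof}

\subsection{The identity and its consequences}
\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
By \eqref{E:An} and induction, the coefficient of $t^i\eta^j$ in $A_n(t,\eta)$ is a polynomial of bidegree $(n-1+i,\,n-1+j)$ in $(\bx,\by)$. We may therefore substitute $t=G\zeta$ and $\eta=\zeta^{-1}$ in \eqref{E:kernel}, working with power series in $\bx,\by$ over $\Q(u)[z^{\pm1},\zeta^{\pm1}]$. In this ring $G=z(1+u)+\cdots$ is a unit. The left hand side vanishes, and we obtain
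\begin{equation}\label{E:WH}
\frac{A(G\zeta,0)}{G}\cdot\frac{A(0,\zeta^{-1})}{G}=\frac{z(1+u)}{G}\cdot\frac{1+g(G\zeta)\tilde g(\zeta^{-1})}{1+u}.
\end{equation}
All four factors equal $1$ at $\bx=\by=0$, so they have logarithms. The logarithm of the first factor contains only positive powers of $\zeta$, and that of the second one only negative powers. Write
\[
\log\frac{1+g(t)\tilde g(\eta)}{1+u}=\sum_{i,j\ge0}L_{ij}\,t^i\eta^j,
\]
where $L_{ij}$ has bidegree $(i,j)$ and $L_{00}=0$. Taking the coefficient of $\zeta^0$ in the logarithm of \eqref{E:WH} gives
\[
G=z\,(1+u)\exp\Bigl(\sum_{i\geq1}L_{ii}\,G^i\Bigr).
\]
By Lagrange inversion, $nG_n$ is the component of bidegree $(n-1,n-1)$ of
\[
(1+u)^n\exp\Bigl(n\sum_iL_{ii}\Bigr).
\]

Let $\theta=\pm1$. For $i,j\le n-1$, the sum of $\zeta^{i-j}$ over the solutions of $\zeta^n=\theta$ is $n\delta_{ij}$. Consequently $nG_n$ is also the component of bidegree $(n-1,n-1)$ of
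\[
(1+u)^n\exp\Bigl(\sum_{\zeta^n=\theta}\sum_{i,j}L_{ij}\,\zeta^{i-j}\Bigr)=\prod_{\zeta^n=\theta}\bigl(1+g(\zeta)\tilde g(\zeta^{-1})\bigr).
\]
Choose $\theta=(-1)^{k-1}$. The coefficient of $u^k$ in this product is
\[
\sum_{|I|=k}\Bigl(\sum_\lambda s_\lambda(I)\,s_\lambda(\bx)\Bigr)\Bigl(\sum_\nu\overline{s_\nu(I)}\,s_\nu(\by)\Bigr),
\]
and its component of bidegree $(n-1,n-1)$ is $\sum V_{\lambda\nu}s_\lambda(\bx)s_\nu(\by)$.
\end{proof}

The next lemma is standard. We include the short proof.

\begin{lemma}\label{lem:verlinde}
Let $\lambda,\nu\vdash n-1$. If both fit in the $k\times(n-k)$ rectangle, then \eqref{E:glue} holds. Otherwise $V_{\lambda\nu}=0$.
\end{lemma}

\begin{proof}
If $\lambda$ has more than $k$ rows, then $s_\lambda(I)=0$. We also have $h_r(I)=0$ for $n-k<r<n$. So if $\lambda_1>n-k$, the first row of the Jacobi--Trudi determinant for $s_\lambda(I)$ vanishes, because $\lambda_1+\ell(\lambda)-1\le n-1$.

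For partitions in the rectangle, the presentation of the quantum cohomology ring and the quantum Giambelli formula \cite{ST,Be} give $s_\lambda(I)s_\alpha(I)=\sum_\beta N_{\lambda\alpha}^\beta s_\beta(I)$. For $I=\{\zeta_1,\ldots,\zeta_k\}$ set $U_{\alpha I}=n^{-k/2}\det(\zeta_i^{\alpha_j+k-j})$. The matrix $U$ is unitary, since up to signs it is an exterior power of the unitary matrix $(n^{-1/2}\zeta^a)$. It diagonalizes each real matrix $N_\lambda=(N_{\lambda\alpha}^\beta)$, with eigenvalues $s_\lambda(I)$. Thus $V_{\lambda\nu}=\mathrm{tr}(N_\lambda N_\nu^{\mathsf T})$, which is \eqref{E:glue}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:positive}]
The function $s_\nu(\by)$ is the sum of the fundamental quasisymmetric functions indexed by the descent sets of the standard tableaux of shape $\nu$ \cite{Ge}. Compare the coefficients of the function indexed by $D$ in Theorem~\ref{thm:cauchy}, and apply Lemma~\ref{lem:verlinde}.
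\end{proof}

Combining Theorems~\ref{thm:knot} and~\ref{thm:cauchy} gives an identity about knots alone.

\begin{corol}\label{cor:knots}
For all $0<k<n$,
\[
\sum_{\sigma,\tau\in\cE_{k,n}}\kappa(\sigma,\tau)\,F_\tau(\bx)F_\sigma(\by)=\frac1n\sum_{\lambda,\nu\vdash n-1}V_{\lambda\nu}\,s_\lambda(\bx)s_\nu(\by).
\]
In particular,
\[
\sum_{\sigma,\tau\in\cE_{k,n}}\kappa(\sigma,\tau)=\frac1n\sum_I\Bigl|\sum_{\zeta\in I}\zeta\Bigr|^{2n-2}.
\]
\end{corol}

\begin{proof}
For the second formula, take the coefficient of $x_1\cdots x_{n-1}y_1\cdots y_{n-1}$ in the first.
\end{proof}

\section{Examples}\label{sec:examples}
We write $F_D$ for the fundamental quasisymmetric function indexed by a set $D$.

\subsection{The open cell in $\Gr(2,5)$}
The dense positroid cell has dimension $6$, and it corresponds to $\sigma=2413$. For $\tau=\sigma$ the staircase has five double points, so $\tb=1$. By Lemma~\ref{lem:bound}(b), its knot is the closure of a braid with two strands and writhe $3$. This is the trefoil, with $P(\sa,0)=2\sa^2-\sa^4$. Thus $\kappa(\sigma,\sigma)=2$.

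Crossing one wall leads to one of the permutations $2314$, $1342$, $3124$, $3412$, $1423$, and Proposition~\ref{prop:wall} gives $\kappa=1$ for each of them. Crossing a second wall leads to one of $2134$, $2341$, $1324$, $1243$, $4123$, with $\kappa=0$. By Theorem~\ref{thm:knot},
\[
\Phi_{2413}=2F_{\{1,3\}}+F_{\{1\}}+3F_{\{2\}}+F_{\{3\}}=s_{31}+2s_{22}.
\]
The classes of the four-dimensional torus orbit closures in $\Gr(2,5)$ are $s_{31}$ and $c\,s_{31}+s_{22}$ with $c=1,2,3$. So $\Phi_{2413}$ is not a nonnegative combination of them. Already in this case, the sum over matroid strata in Lemma~\ref{lem:orbits} does not explain the positivity.

\subsection{The Cauchy identity for $\Gr(2,5)$}
The other ten cells $\Pi_\sigma^\circ$ are torus orbits. The five permutations in the first list above have $\Phi_\sigma=s_{31}+s_{22}$, and those in the second list have $\Phi_\sigma=s_{31}$. The sums over the descent classes are as follows.
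\begin{center}
\begin{tabular}{c|l|c}
$D$ & permutations $\sigma$ & $\sum\Phi_\sigma$\\ \hline
$\{1\}$ & $2134,\ 2314,\ 2341$ & $3s_{31}+s_{22}$\\
$\{2\}$ & $1324,\ 1342,\ 3124,\ 3412$ & $4s_{31}+3s_{22}$\\
$\{3\}$ & $1243,\ 1423,\ 4123$ & $3s_{31}+s_{22}$\\
$\{1,3\}$ & $2413$ & $s_{31}+2s_{22}$
\end{tabular}
\end{center}
On the other side, let $\varphi$ be the golden ratio. We have $|s_{22}(I)|=1$, and $s_{31}(I)/s_{22}(I)$ takes each of the values $\varphi$ and $-\varphi^{-1}$ five times. Hence
\[
\tfrac15V_{31,31}=\varphi^2+\varphi^{-2}=3,\qquad\tfrac15V_{31,22}=\varphi-\varphi^{-1}=1,\qquad\tfrac15V_{22,22}=2.
\]
Since $s_{31}=F_{\{1\}}+F_{\{2\}}+F_{\{3\}}$ and $s_{22}=F_{\{2\}}+F_{\{1,3\}}$, this agrees with the table. The second formula of Corollary~\ref{cor:knots} reads $7+5\cdot5+5\cdot3=47=\varphi^8+\varphi^{-8}$.

\end{document}
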